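\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{remark}
\newtheorem{step}{Step}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Ns}{N^{\#}}
\newcommand{\Gs}{G^{\#}}
\newcommand{\clspan}{\overline{\operatorname{span}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{The $a$-adic duality theorem from Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $a$-adic duality theorem of Kaliszewski, Omland, and Quigg is a Morita equivalence between two $ax+b$ crossed products, one over the $a$-adic numbers and one over the real line. We give a short proof by showing that, once $\ell^2(\Z)$ is identified with $L^2(0,1)$, the two algebras have a hereditary subalgebra in common. The argument needs only the standard simplicity criterion for crossed products, a sum of roots of unity, and a partition of unity. It also realizes the imprimitivity bimodule as a concrete space of operators.
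\end{abstract}

\maketitle

\section*{Introduction}

In \cite[Theorem~6.5]{Cuntz} Cuntz states that the $ax+b$-group $\Q\rtimes\Q_+^\times$ gives the same crossed product whether it acts on the finite adeles or on $\R$. Cuntz and Li \cite{CL} supply a complete proof and extend the result to global fields. Larsen and Li \cite[Theorem~7.5]{LL} obtain the $2$-adic analogue
\[
C_0(\Q_2)\rtimes\bigl(\Z[\tfrac12]\rtimes\langle2\rangle\bigr)
\sim_M
C_0(\R)\rtimes\bigl(\Z[\tfrac12]\rtimes\langle2\rangle\bigr),
\]
and Sundar \cite{Sundar} proves a version that covers integer dilation matrices.

Kaliszewski, Omland, and Quigg \cite[Theorem~4.1]{KOQ} replace the finite adeles and $\Q_2$ by an arbitrary group $\Omega$ of $a$-adic numbers. Their $a$-adic duality theorem reads
\[
C_0(\Omega)\rtimes(N\rtimes H)\sim_M C_0(\R)\rtimes(N^*\rtimes H),
\]
where $N$ and $N^*$ are the subgroups of $\Q$ determined by the two tails of the sequence $a$, and $H$ is a group of dilations. It is used in the $K$-theory computations of \cite{BOS}.

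The proofs in \cite{CL,LL,KOQ} go through a third crossed product, built on a solenoid. In \cite{CL,LL} it is compared with the totally disconnected side by an equivalence of groupoids. In \cite{KOQ} one computes the duals of $\Omega$ and $N$, applies Green's symmetric imprimitivity theorem to $\R\times\Omega$, and then applies the ``subgroup of dual group theorem'', keeping track of the action of $H$ at every stage.

The purpose of this note is to prove the theorem, in its full generality, without any of these steps. The two algebras act faithfully on $\ell^2(N)$ and $L^2(\R)$, and Fourier series identify the subspace $\ell^2(\Z)$ of the first with the subspace $L^2(0,1)$ of the second. Then $C_0(0,1)$ lies in both algebras. One identity, \eqref{key} below, shows that it generates the same hereditary subalgebra in each, and the theorem follows because both algebras are simple. The identity treats translations and dilations together, so there is no equivariance to check.

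The ingredients have been used before. The Fourier picture of Cuntz-Li algebras on the circle appears in \cite{EHR} and in the work of Cuntz and Vershik \cite{CV}, which is the closest to ours in method. They study the partial isometries given by rational dilations. They also note that an odometer and the corresponding group of rational rotations have isomorphic crossed products, and point out the resemblance to the duality theorem. Larsen and Li \cite{LL} show, as a consequence of their duality theorem, that the canonical representations on $\ell^2(\Z)$ and $L^2(\R)$ correspond to each other; we argue in the opposite direction. Passing between the circle and the line up to Morita equivalence is familiar from \cite{Rieffel} and occurs in the sketch in \cite{Cuntz}, and restricting to an open set that meets every orbit is a standard device for \'etale groupoids. What we add is the observation that after restriction to an interval the two algebras are equal.

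Section~\ref{groups} recalls the groups involved, and Section~\ref{algebras} represents the two algebras. The theorem is proved in Section~\ref{duality}. Section~\ref{bimodule} is a supplement, not needed for the proof, in which we describe the bimodule and recover the equivariant form of the theorem.

\section{\texorpdfstring{The $a$-adic groups}{The a-adic groups}}\label{groups}

Our notation follows \cite{KOQ}. Fix integers $a_i\geq2$ for $i\in\Z$, and put $m_k=a_0\dotsm a_k$ for $k\geq0$. The $a$-adic rationals, numbers, and integers are
\[
N=\bigcup_{k\geq1}\frac{1}{a_{-1}\dotsm a_{-k}}\Z,
\qquad
\Omega=\varprojlim_k N/m_k\Z,
\qquad
\Delta=\varprojlim_k \Z/m_k\Z,
\]
where the quotients are discrete. (Expanding the representatives in $[0,m_k)$ in the mixed base $a$ gives the description by digits in \cite[Section~10]{HR}.) Thus $N$ is a dense subgroup of $\Omega$, and the cosets $n+m_k\Z$ form a base for its relative topology. The subgroup $\Delta$ is compact and open, and $N\cap\Delta=\Z$.

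The reflected sequence $a_i^*=a_{-i}$ has its own group of rationals $N^*$, which it is convenient to rescale:
\[
N^*=\bigcup_{k\geq1}\frac{1}{a_1\dotsm a_k}\Z,
\qquad
\Ns=\frac1{a_0}N^*=\bigcup_{k\geq0}\frac1{m_k}\Z.
\]
Write $e(t)=\exp(2\pi it)$. For $q\in\Ns$, the function $n\mapsto e(qn)$ on $N$ factors through some $N/m_k\Z$, so it extends to a continuous function $\chi_q$ on $\Omega$. Every function on $\Z/m_k\Z$ is a linear combination of characters, and therefore
\begin{equation}\label{characters}
C(\Delta)=\clspan\{\chi_q|_\Delta:q\in\Ns\}.
\end{equation}

Let $P$ be the set of primes that divide $a_i$ for infinitely many $i<0$ and for infinitely many $i\geq0$, and let $S\subset\Q_+^\times$ be the group generated by $P$. Given $p\in P$ and $k$, the prime $p$ divides both $a_{-k-1}\dotsm a_{-l}$ and $a_{k+1}\dotsm a_l$ when $l$ is large. Hence $pN=N$ and $p\Ns=\Ns$, and $p^{\pm1}m_l\Z\subset m_k\Z$ for large $l$. So $S$ acts by multiplication on $N$, $N^*$, and $\Ns$, and by continuous extension on $\Omega$.

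From now on $H$ is an arbitrary subgroup of $S$, and
\[
G=N\rtimes H,\qquad G^*=N^*\rtimes H,\qquad \Gs=\Ns\rtimes H.
\]
These groups are discrete. The first acts on $\Omega$, and the other two on $\R$, by the $ax+b$-action $(r,h)\cdot x=r+hx$.

\section{The two algebras}\label{algebras}

Put
\[
A=C_0(\Omega)\rtimes G
\quad\text{and}\quad
B=C_0(\R)\rtimes\Gs.
\]
The homeomorphism $t\mapsto a_0t$ of $\R$ conjugates $(q,h)\in\Gs$ to $(a_0q,h)\in G^*$, so $B\cong C_0(\R)\rtimes G^*$.

We use the following criterion of Archbold and Spielberg \cite{AS}. Let an amenable discrete group $\Gamma$ act on a locally compact Hausdorff space $Y$. If every orbit is dense, and the fixed point set of every nontrivial element has empty interior, then $C_0(Y)\rtimes\Gamma$ is simple. It is applied to $A$ in the same way in \cite[Section~2]{KOQ}.

\begin{lem}\label{simple}
The algebras $A$ and $B$ are simple.
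\end{lem}

\begin{proof}
The groups $G$ and $\Gs$ are solvable, hence amenable. All orbits are dense because $N$ is dense in $\Omega$ and $\Ns$ is dense in $\R$. A nonempty open subset of $\Omega$ or $\R$ contains two distinct points of $N$ or $\Ns$, respectively, and an affine map of $\Q$ with two fixed points is the identity.
\end{proof}

Let $C_0(\Omega)$ act on $\ell^2(N)$, and $C_0(\R)$ on $L^2(\R)$, by multiplication. Define unitaries on these spaces by
\[
u_{r,h}\delta_n=\delta_{r+hn}
\quad\text{and}\quad
(w_{q,h}\xi)(t)=\sqrt h\,\xi(q+ht)
\]
for $(r,h)\in G$ and $(q,h)\in\Gs$. Together with $g\mapsto u_g$ and $g\mapsto w_g^*$, the multiplication operators form covariant representations. Their integrated forms are nonzero, hence faithful by Lemma~\ref{simple}. We may therefore identify
\begin{equation}\label{concrete}
\begin{aligned}
A&=\clspan\{u_gf:g\in G,\ f\in C_0(\Omega)\},\\
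B&=\clspan\{w_gf:g\in\Gs,\ f\in C_0(\R)\}.
\end{aligned}
\end{equation}

\section{The duality theorem}\label{duality}

For $H\neq\{1\}$ the following is \cite[Theorem~4.1]{KOQ}. The case $H=\{1\}$ is noted in \cite[Remark~4.3]{KOQ}.

\begin{thm}\label{main}
For every sequence $a$ and every subgroup $H$ of $S$, the crossed products by the $ax+b$-actions satisfy
\[
C_0(\Omega)\rtimes G\sim_M C_0(\R)\rtimes G^*.
\]
\end{thm}

\begin{proof}
We must show that $A\sim_M B$. Let $I=(0,1)$, and identify $\ell^2(\Z)$ with $L^2(I)$ by letting $\delta_n$ correspond to the function $t\mapsto e(nt)$ on $I$. Call this Hilbert space $K$. It is a subspace of both $\ell^2(N)$ and $L^2(\R)$, and we regard an operator on $K$ as an operator on either space by letting it vanish on the orthogonal complement. Square brackets will denote closed linear spans.

The element $E=1_\Delta$ of $A$ is the projection of $\ell^2(N)$ onto $K$. The element $z=u_{1,1}E$ of $A$ is the bilateral shift on $\ell^2(\Z)$, that is, multiplication by $e(t)$ on $L^2(I)$. So $C^*(z)$ consists of the continuous functions on $[0,1]$ with equal values at the endpoints. In particular, the algebra $J=C_0(I)$ of multiplication operators on $K$ satisfies both
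\[
J\subset C^*(z)\subset A
\quad\text{and}\quad
J\subset C_0(\R)\subset B.
\]
In Steps 1--3 we prove that $[JAJ]=[JBJ]$ as algebras of operators on $K$.

\begin{step}
For $(q,h)\in\Gs$ let $v_{q,h}=Eu_{0,h}\chi_qE\in A$. Thus, for $n\in\Z$,
\begin{equation}\label{v}
v_{q,h}\delta_n=
\begin{cases}
e(qn)\,\delta_{hn}&\text{if }hn\in\Z,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
We claim that
\begin{equation}\label{spans}
[JAJ]=\clspan\{\varphi\,v_{q,h}\,\psi\}
\quad\text{and}\quad
[JBJ]=\clspan\{\varphi\,w_{q,h}\,\psi\},
\end{equation}
where $\varphi,\psi$ range over $C_c(I)$ and $(q,h)$ over $\Gs$.

The second equality is immediate from \eqref{concrete}. For the first, \eqref{characters} and \eqref{concrete} show that $EAE$ is the closed span of the operators $Eu_{r,h}\chi_qE$. Such an operator vanishes unless $r+hn=m$ for some $m,n\in\Z$. In that case $r+hx=m+h(x-n)$ for all $x$, and evaluation on the basis vectors gives
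\[
Eu_{r,h}\chi_qE=e(qn)\,z^m\,v_{q,h}\,z^{-n}.
\]
The claim follows, since $JAJ=J(EAE)J$ and multiplication by powers of $z$ preserves $C_c(I)$.
\end{step}

\begin{step}
Fix $(q,h)\in\Gs$ and write $h=c/d$ with $c,d$ coprime positive integers. Since $S$ is generated by primes, we have $d\in S$, so $\frac1d\Z\subset\Ns$. We claim that for $\xi\in L^2(I)$, extended by zero to $\R$, and almost every $t\in I$,
\begin{equation}\label{alias}
(v_{q,h}\xi)(t)=\frac1d\sum_{j\in\Z}\xi\Bigl(q+\frac jd+ht\Bigr).
\end{equation}
Only the finitely many $j$ for which $q+j/d+hI$ meets $I$ contribute. Hence both sides define bounded operators on $K$, and it suffices to take $\xi=\delta_n$ with $n\in\Z$. Then $\sum_{k\in\Z}\xi(s+k)=e(ns)$ for almost every $s\in\R$. Grouping the $j$ by their residues modulo $d$, we find that the right side of \eqref{alias} is
\[
e(qn)\,e(hnt)\cdot\frac1d\sum_{j=0}^{d-1}e\Bigl(\frac{nj}d\Bigr).
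\]
The average is $1$ if $d$ divides $n$, that is, if $hn\in\Z$, and it is $0$ otherwise. This agrees with \eqref{v} and proves \eqref{alias}.

For $\varphi,\psi\in C_c(I)$ we conclude that
\begin{equation}\label{key}
\sqrt{cd}\;\varphi\,v_{q,h}\,\psi=\sum_{j\in\Z}\varphi\,w_{q+j/d,\,h}\,\psi,
\end{equation}
with finitely many nonzero terms. By \eqref{spans}, this gives $[JAJ]\subset[JBJ]$.
\end{step}

\begin{step}
For the opposite inclusion we show that each $\varphi\,w_{q,h}\,\psi$ lies in $[JAJ]$. By a partition of unity, we may assume that the supports of $\varphi$ and $\psi$ have diameter less than $1/(c+d)$. The $j$th term in \eqref{key} vanishes unless
\[
q+\frac jd\in\supp\psi-h\supp\varphi,
\]
and the set on the right has diameter less than $(1+h)/(c+d)=1/d$. So at most one term is nonzero. Therefore $\varphi\,w_{q,h}\,\psi$, the term with $j=0$, is either $0$ or $\sqrt{cd}\,\varphi\,v_{q,h}\,\psi$. In both cases it lies in $[JAJ]$.
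\end{step}

\begin{step}
Write $D=[JAJ]=[JBJ]$, a nonzero subalgebra of both $A$ and $B$. Let $V\colon\ell^2(N)\to L^2(\R)$ be the identity on $K$ and zero on its orthogonal complement, and put
\[
X=[BJVA].
\]
This is a closed space of operators from $\ell^2(N)$ to $L^2(\R)$ with $BX\subset X$ and $XA\subset X$. Moreover,
\[
[XX^*]=[BDB]=B
\quad\text{and}\quad
[X^*X]=[ADA]=A,
\]
because $[BDB]$ and $[ADA]$ are nonzero ideals of simple algebras. Hence $X$, with the inner products $xy^*$ and $x^*y$, is a $B$--$A$ imprimitivity bimodule.\qedhere
\end{step}
\end{proof}

\begin{ex}
Let $a_i=2$ for all $i$ and $H=\langle2\rangle$, as in \cite{LL}. Then $v_{0,2}$ is the isometry $s_2\colon\delta_n\mapsto\delta_{2n}$, and \eqref{key} reads
\[
\sqrt2\;\varphi\,s_2\,\psi=\varphi\,w_{0,2}\,\psi+\varphi\,w_{-1,2}\,\psi.
\]
The two terms are the branches $t\mapsto2t$ and $t\mapsto2t-1$ of the doubling map. A function $\varphi$ supported on one side of $\frac12$ selects one of them.
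\end{ex}

\section{The imprimitivity bimodule}\label{bimodule}

The proof in \cite{KOQ} also provides an explicit bimodule, equivariant for the dilations. We now obtain the same information about $X$. Let $A_1$, $B_1$, and $X_1$ denote $A$, $B$, and $X$ in the case $H=\{1\}$. For $\varphi\in C_c(\R)$ and $f\in C_c(\Omega)$, define $T_{\varphi,f}$ on the finitely supported vectors of $\ell^2(N)$ by
\[
(T_{\varphi,f}\delta_n)(t)=\varphi(t)\,e(nt)\,f(n)
\quad\text{for $n\in N$ and $t\in\R$.}
\]

\begin{prop}
The operators $T_{\varphi,f}$ are bounded, and their closed span is $X_1$. The formula $\gamma_h(x)=w_{0,h}\,x\,u_{0,h}^*$ defines an action of $H$ on $X_1$, and $X$ is the closed span of the operators $T_{\varphi,f}\,u_{0,h}$ with $h\in H$.
\end{prop}

\begin{proof}
For $q\in\Ns$ and $r\in N$, evaluation on $\delta_n$ gives
\begin{equation}\label{translate}
w_{q,1}\,T_{\varphi,f}\,u_{r,1}=T_{\varphi',f'},
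\end{equation}
where $\varphi'(t)=e(rt)\varphi(t+q)$ and $f'(y)=(\chi_qf)(y+r)$. If $\varphi$ is supported in $q+I$ and $f$ in $r+\Delta$, then $T_{\varphi',f'}=\varphi'Vf'\in X_1$, so $T_{\varphi,f}$ is bounded and lies in $X_1$. Such translates cover $\R$ and $\Omega$, so by partitions of unity the same holds for all $\varphi$ and $f$.

Conversely, the closed span of the $T_{\varphi,f}$ contains $\varphi V=T_{\varphi,1_\Delta}$ for $\varphi\in C_c(I)$. It is clearly a $C_0(\R)$--$C_0(\Omega)$ bimodule, hence a $B_1$--$A_1$ bimodule by \eqref{translate}. So it contains $X_1$.

Finally, $\gamma_h(T_{\varphi,f})=T_{\varphi'',f''}$ with $\varphi''(t)=\sqrt h\,\varphi(ht)$ and $f''(y)=f(h^{-1}y)$. Thus $\gamma$ preserves $X_1$, and $X$ is the closed span of the spaces $w_{0,h}X_1u_{0,k}=X_1u_{0,hk}$ for $h,k\in H$.
\end{proof}

\begin{rem}
For $x,y\in X_1$ we have
\[
\gamma_h(x)^*\gamma_h(y)=\Ad u_{0,h}(x^*y)
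\quad\text{and}\quad
\gamma_h(x)\gamma_h(y)^*=\Ad w_{0,h}(xy^*).
\]
Hence the action of $H$ on $C_0(\Omega)\rtimes N$ by multiplication is Morita equivalent to its action on $C_0(\R)\rtimes N^*$ by inverse multiplication. This is the equivariant statement in \cite[Remark~4.3]{KOQ}.
\end{rem}

\end{document}
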